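\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of Caccioppoli's inequality on constant mean curvature hypersurfaces of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ilias, Nelli and Soret proved a Caccioppoli inequality for the traceless second fundamental form of a finite index hypersurface with constant mean curvature in a Riemannian manifold. We give a short proof, with the same constants, that starts from the equations of Gauss and Codazzi. The computation is carried out on the gaps between the principal curvatures. It also shows that the bound on the derivative of the ambient curvature can be dropped, if one coefficient is enlarged.

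\noindent
{\it M.S.C. 2020.} 53A10, 53C40, 53C42.
\end{abstract}

\section{Introduction}

The purpose of this article is to give a short and self-contained proof of the main result of S. Ilias, B. Nelli and M. Soret \cite[Theorem 4.1]{INS}. The ambient space $\mathcal N$ is an orientable Riemannian manifold of dimension $n+1\geq3$ whose sectional curvature and curvature tensor satisfy
\begin{equation}\label{ambient}
K_2\leq sec\leq K_1,\qquad |\overline\nabla R|\leq K'.
\end{equation}

\medskip

{\bf Theorem} (see Theorem \ref{main}).
{\it Suppose that $M$ is immersed in $\mathcal N$ as a hypersurface of constant mean curvature $H$ and finite index, and call $\varphi$ the length of its traceless second fundamental form. There is a compact set $K\subset M$, empty when $M$ is stable, such that
\begin{align*}
\int_M f^2\varphi^{2q+2}&(\mathcal A\varphi^2+\mathcal BH\varphi+\mathcal CH^2+\mathcal E)\\
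&\leq\mathcal D\int_M\varphi^{2q+2}|\nabla f|^2+\mathcal F\int_Mf^2\varphi^{2q+1}+\mathcal G\int_Mf^2\varphi^{2q}
\end{align*}
whenever $q\geq0$ and $f\in C_0^\infty(M\setminus K)$. If the support of $f$ contains no umbilic point, any $q>-\frac{n+2}{2n}$ is allowed. The coefficients are those of \cite{INS} and are listed in Theorem \ref{main}.}

\medskip

Let us recall where the inequality comes from. J. Simons \cite{Si} computed the Laplacian of the second fundamental form of a minimal submanifold. K. Nomizu and B. Smyth \cite{NS} treated constant mean curvature in space forms, and wrote the result in terms of differences of principal curvatures. R. Schoen, L. Simon and S.T. Yau \cite{SSY} obtained integral estimates by testing Simons' formula against stability. This scheme is followed in \cite{INS}, and we keep it too.

The proof in \cite{INS} rests on three outside results. The first is P. B\'erard's formula \cite{B} for the full Laplacian of the second fundamental form, from which two contractions of five terms each are evaluated. The second is a refined Kato inequality, adapted from \cite{SSY}. The third is M. Okumura's lemma \cite{O} on the trace of the cube of a traceless matrix. The most recent proofs known to us have the same basis. B. Nelli and C. Pontuale \cite[Theorem A.1]{NP} quote the pointwise inequality of \cite{INS}, and A. Tang \cite[Section 2]{T} quotes its Euclidean version.

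We quote none of these results. Let $h$ be the second fundamental form, with eigenvalues $\kappa_i$, and let $d_{ik}=\kappa_i-\kappa_k$. The proof is shortened in three places.

\smallskip
$\bullet$ The tensor $\Delta h$ is never computed. We only need the scalar $\nabla_k\nabla_kh_{ii}-\nabla_i\nabla_ih_{kk}$ for two principal directions, and it takes one commutation of derivatives.

$\bullet$ The Gauss equation contributes the sum $\frac12\sum d_{ik}^2\kappa_i\kappa_k$. We regard it as a quadratic polynomial in $H$, which is visibly nonnegative at $\sqrt{(n-1)/n}\,\varphi$. This replaces Okumura's lemma. The eigenvalue bound behind this observation also gives the Kato constant $2/n$.

$\bullet$ The pointwise inequality is proved directly for the smooth function $\sqrt{\varphi^2+\eta}$. One identity between quadratic forms then finishes the proof, for both signs of $q$ and across the umbilic set.

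\smallskip
Several of these devices are known separately. The two-index commutation formula is standard in space forms (see for instance \cite[Lemma 4.1]{Sm}). The choice of components of $\nabla h$ in the Kato estimate is that of \cite{SSY}. The regularization is classical and is used in \cite{T}. The nonnegativity in the second item is a moment inequality, known in statistics as a lower bound for skewness \cite{MW}. Our contribution is to combine them into a direct proof in a general ambient manifold.

The article is organized as follows. Section \ref{sec-index} reduces finite index to stability. Section \ref{sec-simons} contains the pointwise inequality, and Section \ref{sec-main} completes the proof of the Theorem. Section \ref{sec-extra}, which is not needed for that proof, removes the hypothesis on $\overline\nabla R$.

\section{Finite index and stability outside a compact set}
\label{sec-index}

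From now on $M$ is an orientable hypersurface immersed in $\mathcal N$ with constant mean curvature $H=\frac1n\operatorname{tr}h$. The unit normal $\nu$ is chosen so that $H\geq0$. Set
$$Q(\psi)=\int_M|\nabla\psi|^2-\big(|h|^2+Ric(\nu,\nu)\big)\psi^2 .$$
An open set $\Omega\subset M$ is {\em stable} if $Q\geq0$ on $C_0^\infty(\Omega)$. The {\em index} of $M$ is the supremum of the dimensions of the subspaces of $C_0^\infty(M)$ on which $Q$ is negative definite. The {\em weak index} is defined in the same way with functions of integral zero. The next fact is well known (compare \cite[Proposition 1]{FC}).

\begin{proposition}\label{outside}
If either index of $M$ is finite, then $M\setminus K$ is stable for some compact set $K$.
\end{proposition}

\begin{proof}
Otherwise we can choose inductively $\psi_1,\psi_2,\dots\in C_0^\infty(M)$ with disjoint supports and $Q(\psi_j)<0$. The form $Q$ is negative definite on their span, which has infinite dimension. Imposing integral zero removes at most one dimension.
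\end{proof}

\section{Simons' inequality from the gaps between principal curvatures}
\label{sec-simons}

Let $\phi=h-Hg$, $\varphi=|\phi|$ and $\delta=K_1-K_2$. For $\varepsilon>0$, put
$$a_1=\frac{n(n-2)}{\sqrt{n(n-1)}},\qquad a_2=n(2K_2-K_1)-\frac{nH\delta}2,\qquad a_3=-\frac{n^2H\delta}2-\frac{n(n-1)}{2\varepsilon}\,\delta^2,$$
$$\theta=\frac2{n(1+\varepsilon)},\qquad P(\varphi)=-\varphi^4-a_1H\varphi^3+(nH^2+a_2)\varphi^2-2nK'\varphi+a_3.$$

\begin{theorem}[{\bf Simons' inequality}]\label{simons}
For all $\varepsilon,\eta>0$, the function $u=\sqrt{\varphi^2+\eta}$ satisfies, at every point of $M$,
\begin{equation}\label{simons-ineq}
u\Delta u\geq\theta|\nabla u|^2+P(\varphi).
\end{equation}
\end{theorem}

Our sign conventions are $\overline\nabla_XY=\nabla_XY+h(X,Y)\nu$ and $sec(X,Y)=R(X,Y,Y,X)$ for orthonormal $X,Y$. Let $T$ be the tensor $T(X,Y,Z)=R(X,Y,Z,\nu)$ on $M$. The Codazzi equation reads
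\begin{equation}\label{codazzi}
\nabla_kh_{ij}-\nabla_ih_{kj}=T_{kij}.
\end{equation}
Fix a point $p$ and an orthonormal basis $e_1,\dots,e_n$ of principal directions at $p$. Indices denote components of tensors in this basis, and all sums are written explicitly. The eigenvalues of $\phi$ are $\lambda_i=\kappa_i-H$, so that $\sum\lambda_i=0$ and $d_{ik}=\lambda_i-\lambda_k$. We write
$$\sigma_{ik}=R(e_k,e_i,e_i,e_k),\qquad\sigma_{i\nu}=R(\nu,e_i,e_i,\nu),\qquad\rho_{ki}=(\overline\nabla_{e_k}R)(e_k,e_i,e_i,\nu),$$
$$\Gamma(s)=\frac12\sum_{i,k}d_{ik}^2(\lambda_i+s)(\lambda_k+s).$$
The proof of Theorem \ref{simons} uses one identity and one algebraic lemma.

\begin{proposition}\label{identity}
At $p$,
\begin{equation}\label{simons-id}
\langle\phi,\Delta\phi\rangle=\Gamma(H)+\sum_{i,k}d_{ik}^2\sigma_{ik}+\sum_i(nH\lambda_i-\varphi^2)\sigma_{i\nu}+\sum_{i,k}d_{ik}\rho_{ki}.
\end{equation}
\end{proposition}

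\begin{proof}
Differentiating \eqref{codazzi} gives $\nabla_k\nabla_kh_{ii}=\nabla_k\nabla_ih_{ki}+\nabla_kT_{kii}$. Subtract the same equation with $i$ and $k$ exchanged. By the Ricci identity and the Gauss equation, $\nabla_k\nabla_ih_{ki}-\nabla_i\nabla_kh_{ki}=d_{ik}(\kappa_i\kappa_k+\sigma_{ik})$. Hence
$$\nabla_k\nabla_kh_{ii}-\nabla_i\nabla_ih_{kk}=d_{ik}(\kappa_i\kappa_k+\sigma_{ik})+\nabla_kT_{kii}-\nabla_iT_{ikk}.$$
Multiply by $\lambda_i$ and sum over $i,k$. The second term on the left drops out because $H$ is constant. The right-hand side is antisymmetric in $i,k$, so there we may replace the factor $\lambda_i$ by $\frac12d_{ik}$. We get
\begin{equation}\label{halfway}
\langle\phi,\Delta\phi\rangle=\Gamma(H)+\frac12\sum_{i,k}d_{ik}^2\sigma_{ik}+\sum_{i,k}d_{ik}\nabla_kT_{kii}.
\end{equation}
Extend the $e_i$ so that $\nabla e_i=0$ at $p$. For $i\neq k$ we then have $\overline\nabla_{e_k}e_k=\kappa_k\nu$, $\overline\nabla_{e_k}e_i=0$ and $\overline\nabla_{e_k}\nu=-\kappa_ke_k$ at $p$. Differentiating $R(e_k,e_i,e_i,\nu)$ therefore gives
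$$\nabla_kT_{kii}=\rho_{ki}+\kappa_k(\sigma_{i\nu}-\sigma_{ik}).$$
Insert this in \eqref{halfway}. Since $\sum_kd_{ik}\kappa_k=nH\lambda_i-\varphi^2$ and, by the symmetry of $\sigma_{ik}$, $-\sum d_{ik}\kappa_k\sigma_{ik}=\frac12\sum d_{ik}^2\sigma_{ik}$, we obtain \eqref{simons-id}.
\end{proof}

\begin{lemma}\label{gaps}
We have $\sum_{i,k}d_{ik}^2=2n\varphi^2$ and $\sum_id_{ik}^2\leq n\varphi^2$ for each $k$. Moreover,
$$\Gamma(H)\geq-\varphi^4-a_1H\varphi^3+nH^2\varphi^2.$$
\end{lemma}

\begin{proof}
We may assume $\varphi>0$. From $\lambda_k^2=(\sum_{i\neq k}\lambda_i)^2\leq(n-1)(\varphi^2-\lambda_k^2)$ we get
$$|\lambda_k|\leq m:=\sqrt{(n-1)/n}\;\varphi.$$
As $\sum_id_{ik}^2=\varphi^2+n\lambda_k^2$, the first two claims follow. Expanding $\Gamma$ gives
$$\Gamma(s)=n\varphi^2s^2+\tau s-\varphi^4,\qquad\text{where }\tau=n\sum_i\lambda_i^3.$$
Every term in the definition of $\Gamma(m)$ is nonnegative. Thus $0\leq\Gamma(m)=(n-2)\varphi^4+\tau m$, that is, $\tau\geq-a_1\varphi^3$. Now take $s=H\geq0$.
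\end{proof}

\begin{proof}[Proof of Theorem \ref{simons}]
Since $u^2=|\phi|^2+\eta$ and $\nabla\phi=\nabla h$,
\begin{equation}\label{bochner}
u\Delta u=\langle\phi,\Delta\phi\rangle+|\nabla h|^2-|\nabla u|^2.
\end{equation}
We first estimate the terms of \eqref{simons-id}. By \eqref{ambient} and Lemma \ref{gaps},
\begin{gather*}
\sum_{i,k}d_{ik}^2\sigma_{ik}-\varphi^2\sum_i\sigma_{i\nu}\geq n(2K_2-K_1)\varphi^2,\qquad
\Big|\sum_{i,k}d_{ik}\rho_{ki}\Big|\leq\sqrt{2n}\,K'\varphi\leq2nK'\varphi,\\
\sum_i\lambda_i\sigma_{i\nu}=\sum_i\lambda_i(\sigma_{i\nu}-K_2)\geq-\delta\sum_i|\lambda_i|\geq-\frac\delta2(\varphi^2+n).
\end{gather*}
Together with the bound on $\Gamma(H)$, these give
\begin{equation}\label{zero-order}
\langle\phi,\Delta\phi\rangle\geq P(\varphi)+\frac{n(n-1)}{2\varepsilon}\,\delta^2.
\end{equation}

We turn to the gradient terms. Because $\sum_i\nabla_kh_{ii}=0$,
$$u\nabla_ku=\sum_i\lambda_i\nabla_kh_{ii}=\sum_{i\neq k}d_{ik}\nabla_kh_{ii}\qquad\text{for each }k.$$
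Apply the Cauchy--Schwarz inequality to each expression, using Lemma \ref{gaps} and $\varphi\leq u$, and sum over $k$:
\begin{equation}\label{two-bounds}
|\nabla u|^2\leq\sum_{i,k}(\nabla_kh_{ii})^2,\qquad|\nabla u|^2\leq n\sum_{i,k:\,i\neq k}(\nabla_kh_{ii})^2.
\end{equation}
The symmetric form $R(\cdot,e_i,e_i,\cdot)$ on $e_i^\perp\subset T_p\mathcal N$ has its eigenvalues in $[K_2,K_1]$. For $i\neq k$, the number $T_{kii}$ is its value on the orthonormal pair $e_k,\nu$, so $|T_{kii}|\leq\delta/2$. By \eqref{codazzi} and Young's inequality, $(\nabla_kh_{ii})^2\leq(1+\varepsilon)\big((\nabla_ih_{ki})^2+\frac{\delta^2}{4\varepsilon}\big)$. The two inequalities \eqref{two-bounds}, used in turn, now give
\begin{equation}\label{kato}
|\nabla h|^2-|\nabla u|^2\geq2\sum_{i,k:\,i\neq k}(\nabla_ih_{ki})^2\geq\theta|\nabla u|^2-\frac{n(n-1)}{2\varepsilon}\,\delta^2.
\end{equation}
Adding \eqref{zero-order} and \eqref{kato} and using \eqref{bochner}, we obtain \eqref{simons-ineq}.
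\end{proof}

\section{The inequality of Ilias, Nelli and Soret for finite index hypersurfaces}
\label{sec-main}

For $q\in\mathbb R$ and $\varepsilon,\tilde\varepsilon>0$, set
$$\alpha=\frac2{n(1+\varepsilon)}+2q+1-\tilde\varepsilon,\qquad\beta=(q+1)(q+1+\tilde\varepsilon).$$
One can choose $\varepsilon,\tilde\varepsilon$ with $\alpha\geq0$ exactly when $q>-\frac{n+2}{2n}$. The non-umbilic part of a set $\Omega\subset M$ is denoted by $\Omega_+$, and $\varphi^0$ means $1$.

\begin{theorem}\label{main}
Suppose that $M$ has constant mean curvature $H$ and finite index in $\mathcal N$. There is a compact set $K\subset M$, empty when $M$ is stable, with the following property. Let $q>-\frac{n+2}{2n}$, and let $\varepsilon,\tilde\varepsilon>0$ be such that $\alpha\geq0$. Then every $f\in C_0^\infty((M\setminus K)_+)$ satisfies
\begin{align}\label{caccio}
\int f^2\varphi^{2q+2}&(\mathcal A\varphi^2+\mathcal BH\varphi+\mathcal CH^2+\mathcal E)\notag\\
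&\leq\mathcal D\int\varphi^{2q+2}|\nabla f|^2+\mathcal F\int f^2\varphi^{2q+1}+\mathcal G\int f^2\varphi^{2q},
\end{align}
where the integrals are taken over the support of $f$ and
$$\mathcal A=\alpha-\beta,\qquad\mathcal B=-a_1\beta,\qquad\mathcal C=n(\alpha+\beta),\qquad\mathcal D=\frac{q+1+\tilde\varepsilon}{\tilde\varepsilon}\,(\alpha+q+1),$$
$$\mathcal E=a_2\beta+nK_2\alpha,\qquad\mathcal F=2nK'\beta,\qquad\mathcal G=-a_3\beta.$$
When $q\geq0$, inequality \eqref{caccio} holds for every $f\in C_0^\infty(M\setminus K)$.
\end{theorem}

\begin{proof}
Take $K$ from Proposition \ref{outside}, or $K=\emptyset$ if $M$ is stable. Write $x=q+1$ and $t=\tilde\varepsilon$. Both are positive, and so is $\beta=x(x+t)$. For $f\in C_0^\infty(M\setminus K)$ and $u=\sqrt{\varphi^2+\eta}$, consider the smooth vector fields
$$Y=u^{q+1}\nabla f,\qquad Z=fu^q\nabla u.$$
We have $|h|^2+Ric(\nu,\nu)\geq V:=\varphi^2+nH^2+nK_2$, so $Q(fu^{q+1})\geq0$ gives
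\begin{equation}\label{first}
\int f^2u^{2q+2}V\leq\int|Y+xZ|^2.
\end{equation}
Multiplying \eqref{simons-ineq} by $f^2u^{2q}$ and integrating by parts gives, as $\theta+2q+1=\alpha+t$,
\begin{equation}\label{second}
\int f^2u^{2q}P(\varphi)\leq-\int\big(2\langle Y,Z\rangle+(\alpha+t)|Z|^2\big).
\end{equation}
Comparing the coefficients of $|Y|^2$, $\langle Y,Z\rangle$ and $|Z|^2$, one checks that
\begin{align}\label{squares}
\alpha|Y+xZ|^2&-\beta\big(2\langle Y,Z\rangle+(\alpha+t)|Z|^2\big)\notag\\
&=\mathcal D|Y|^2-\frac xt\Big(\alpha|Y-tZ|^2+(x+t)|Y+tZ|^2\Big).
\end{align}
Hence $\alpha$ times \eqref{first} plus $\beta$ times \eqref{second} yields
$$\int f^2u^{2q}\big(\alpha Vu^2+\beta P(\varphi)\big)\leq\mathcal D\int u^{2q+2}|\nabla f|^2.$$
No derivative of $u$ remains. Let $\eta\to0$. If $q\geq0$, or if $\varphi>0$ on the support of $f$, the integrands converge uniformly on that support. The limit is \eqref{caccio}, because
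\[
\alpha V\varphi^2+\beta P(\varphi)=\varphi^2(\mathcal A\varphi^2+\mathcal BH\varphi+\mathcal CH^2+\mathcal E)-\mathcal F\varphi-\mathcal G.\qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{main} covers the whole range of parameters proved in \cite{INS}, where the argument requires $q>-\frac{n+2}{2n}$ and $\alpha>0$. It does not need $M$ to be complete or noncompact.

The statement printed in the 2011 arXiv version of \cite{INS} allows $q>-\frac{n+2}n$ and all $\varepsilon,\tilde\varepsilon>0$. Taken literally, this is false. Indeed, $\mathcal D<0$ when $q=-1$, whatever $\varepsilon,\tilde\varepsilon$ are, and also when $q>-1$ and $\tilde\varepsilon$ is large. Take $f=f_0\sin(jy)$, where $y$ is a local coordinate and $f_0\not\equiv0$ is supported in a small ball of $(M\setminus K)_+$. If $\mathcal D<0$, the right-hand side of \eqref{caccio} tends to $-\infty$ as $j\to\infty$, while the left-hand side stays bounded. The catenoid in $\mathbb R^3$ has finite index \cite{FC} and no umbilic point, so it is a counterexample for every $K$. The range $q>-\frac{n+2}{2n}$ is also the one stated in \cite{NP}.
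\end{remark}

\section{Ambient manifolds with no bound on the derivative of the curvature}
\label{sec-extra}

The derivative of $R$ enters only through the last sum in \eqref{halfway}, and the two squares in \eqref{squares} have not been used. They allow us to integrate that sum by parts, as is done for the Hessian of a nonconstant mean curvature in \cite{BT}.

\begin{proposition}
Assume only $K_2\leq sec\leq K_1$ in place of \eqref{ambient}. If $\alpha>0$, Theorem \ref{main} remains true with $\mathcal F$ replaced by $0$ and $\mathcal G$ replaced by $\mathcal G+c\,\delta^2$, where $c$ depends only on $n,q,\varepsilon,\tilde\varepsilon$.
\end{proposition}

\begin{proof}
The value of $c$ may change from line to line. Subtracting from $R$ the tensor of constant curvature $K_2$ leaves $T$ unchanged and produces sectional curvatures in $[0,\delta]$. By polarization, $|T|\leq c\delta$. The vector field $W_k=\sum_{i,j}(\phi_{ij}T_{kij}-\phi_{kj}T_{jii})$ therefore satisfies $|W|\leq c\delta u$. By \eqref{codazzi},
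$$\sum_{i,j,k}T_{kij}\nabla_kh_{ij}=\frac12|T|^2,\qquad\sum_k\nabla_kh_{kj}=-\sum_kT_{jkk},$$
so that
$$\sum_{i,k}d_{ik}\nabla_kT_{kii}=\operatorname{div}W-\frac12|T|^2-\sum_j\Big(\sum_iT_{jii}\Big)^2\geq\operatorname{div}W-c\delta^2.$$
Also $\frac12\sum d_{ik}^2\sigma_{ik}\geq nK_2\varphi^2\geq a_2\varphi^2$. Let $P_0$ be $P$ without the term in $K'$. From \eqref{halfway}, Lemma \ref{gaps}, \eqref{bochner} and \eqref{kato} we get
$$u\Delta u\geq\theta|\nabla u|^2+P_0(\varphi)+\operatorname{div}W-c\delta^2.$$
Thus \eqref{second} holds for $P_0$, once we add to its right-hand side
$$\int\Big(c\delta^2f^2u^{2q}+2fu^{q-1}\langle W,Y+qZ\rangle\Big)\leq c\int\Big(\delta^2f^2u^{2q}+\delta|f|u^q(|Y|+|Z|)\Big).$$
For $\alpha>0$, the two squares in \eqref{squares} add up to a positive definite form in $(Y,Z)$. By Young's inequality they absorb the last term, at the cost of $c\delta^2\int f^2u^{2q}$. Letting $\eta\to0$ as before ends the proof.
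\end{proof}

\end{document}
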